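\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\chr}{\operatorname{char}}
\setlist[enumerate]{label=\textup{(\alph*)},leftmargin=2em}

\begin{document}
\title[Rota-Baxter operators on the polynomial algebra]{All Rota-Baxter operators on the polynomial algebra, Abelian sums and sums of subalgebras}
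\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all Rota-Baxter operators on the polynomial algebra $\bfk[x]$, for every weight and over every field. Earlier classifications cover the monomial operators and the injective ones. In weight zero, the nonzero operators are Abelian sums of integrals, indexed by pairs of polynomials, and a similar description holds on every smooth affine curve. In nonzero weight, the nontrivial operators come from evaluation, from summation, or from a pair of quadratic polynomials. To prove this we determine when $\bfk[x]$ is the sum of two subalgebras $\bfk[h_1]$ and $\bfk[h_2]$.
\end{abstract}

\subjclass[2020]{16W99, 17B38, 12E05, 12H20}
\keywords{Rota-Baxter operator, polynomial algebra, integration, Abelian sum, common composite}

\maketitle
\tableofcontents

\section{Introduction}

The Rota-Baxter equation is the identity shared by indefinite integration, which satisfies it with weight zero, and indefinite summation, which satisfies it with nonzero weight. Baxter~\cite{Ba} isolated it in his work on fluctuation theory, and Atkinson~\cite{At} and Rota~\cite{Ro} developed its algebraic side. It later turned up in the classical Yang-Baxter equation~\cite{STS} and in renormalization~\cite{CK}. The book~\cite{Guo} gives a general account.

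Zheng, Guo and Rosenkranz~\cite{ZGR} asked which Rota-Baxter operators on the polynomial algebra come from analysis. Their models are the operators $J_ar\colon f\mapsto\int_a^x rf$, where $a$ is a constant and $r$ a polynomial. They proved that an injective operator $P$ of weight zero on $\RR[x]$ satisfies $P(f)'=rf$ for some $r$, and that $P=J_ar$ if $r$ is a monomial. They conjectured the same conclusion for every $r$. Gubarev and Perepechko~\cite{GP} proved the conjecture over all fields of characteristic zero, and Gubarev~\cite{Gu} has recently found the injective operators of nonzero weight over all fields. In another direction, Yu~\cite{Yu} classified the operators that send monomials to multiples of monomials, and Khodzitskii~\cite{Kh} did so for Laurent polynomials. Each of these classifications assumes that the operator is injective or monomial.

In this paper we remove both assumptions and classify all Rota-Baxter operators on $\bfk[x]$, for any weight and any field $\bfk$.

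In weight zero, only characteristic zero is of interest, since otherwise the operator vanishes. We prove in Theorem~\ref{thm:zero} that every nonzero operator has the form
\begin{equation}\label{eq:abel}
P_{h,r}(f)=\sum_{i=1}^{d}\int_{a_i}^{x_i} r(z)f(z)\,\dd z
\end{equation}
for a unique monic polynomial $h$ of degree $d\ge1$ and a unique polynomial $r\ne0$. Here $x_1,\dots,x_d$ are the solutions of $h(z)=h(x)$ and $a_1,\dots,a_d$ are those of $h(z)=0$. So every operator comes from analysis, once sums of integrals as in Abel's theorem are allowed. The injective operators are those with $d=1$. The result extends to all smooth affine curves (Theorem~\ref{thm:curve}).

A nonzero weight can be normalized to $-1$. We prove in Theorem~\ref{thm:nonzero} that, up to replacing $P$ by $\id-P$, an operator of this weight is zero, an evaluation, a summation operator, or the projection onto $\bfk[(x-a)^2]$ along a maximal ideal of $\bfk[(x-b)^2]$ with residue field $\bfk$, where $a\ne b$. The last two types occur only in characteristic zero. The main step is to decide when $\bfk[h_1]+\bfk[h_2]=\bfk[x]$ (Theorem~\ref{thm:sum}). In characteristic zero a count of dimensions is enough. In positive characteristic we need a spectral argument on a tree.

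Section~\ref{sec:gen} collects general facts on subalgebras and Rota-Baxter operators. Section~\ref{sec:zero} treats weight zero. Section~\ref{sec:sum} studies sums of two subalgebras, and Section~\ref{sec:nonzero} applies the result to nonzero weight. The proofs do not use the earlier classifications.

\section{General concepts and properties}\label{sec:gen}

\noindent{\bf Notation.} Throughout, $\bfk$ is a field. Algebras are commutative $\bfk$-algebras. They are unitary, as are subalgebras and homomorphisms, unless we call them nonunitary. A \emph{character} of an algebra is a homomorphism to $\bfk$. We write $\ev_a$ for evaluation at $a$, and $\Omega_R$ for the module of K\"ahler differentials of $R$ over $\bfk$. The degree of $0$ is $-\infty$.

\begin{defn}
A linear operator $P$ on an algebra $R$ is a {\bf Rota-Baxter operator of weight $\lambda\in\bfk$} if
\begin{equation}\label{eq:RB}
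P(u)P(v)=P\big(uP(v)+P(u)v+\lambda uv\big)\qquad\text{for all }u,v\in R.
\end{equation}
\end{defn}

The image of such an operator is a nonunitary subalgebra, so we begin with the subalgebras of $\bfk[x]$. We use L\"uroth's theorem in the following form~\cite[Ch.~1]{Sch}: a field between $\bfk$ and $\bfk(x)$ that contains a nonconstant polynomial equals $\bfk(h)$ for some polynomial $h$.

\begin{lemma}\label{lem:sub}
Let $S\neq\bfk$ be a subalgebra of $\bfk[x]$ with fraction field $K$. Then $K\cap\bfk[x]=\bfk[h]$ for a nonconstant polynomial $h$. This ring is the integral closure of $S$ in $K$, and every nonzero ideal of $S$ has finite codimension in it.
\end{lemma}

\begin{proof}
Write $K=\bfk(h)$ with $h$ a polynomial. The powers $x^j$ with $0\le j<\deg h$ form a basis of $\bfk[x]$ over $\bfk[h]$ and also of $\bfk(x)$ over $K$. Hence $K\cap\bfk[x]=\bfk[h]$. Choose a nonconstant $f\in S$. Since $\bfk[x]$ is a finite $\bfk[f]$-module, the integrally closed ring $\bfk[h]$ is integral over $S$. If $I$ is a nonzero ideal of $S$, then $I$ and $\bfk[h]$ are finite $\bfk[f]$-modules that both span $K$ over $\bfk(f)$. So $\bfk[h]/I$ is a finitely generated torsion $\bfk[f]$-module and has finite dimension.
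\end{proof}

The next facts are known; for the last one see~\cite{Kh}.

\begin{lemma}\label{lem:basic}
Let $P$ be a Rota-Baxter operator of weight zero on an integral domain $R$. Then $P(R)\cap\bfk=0$ and $P(R)\ker P\subseteq\ker P$. If $\chr\bfk>0$, then $P=0$.
\end{lemma}

\begin{proof}
If $P(u)=1$, then Eq.~\eqref{eq:RB} with $v=u$ gives $1=2$. If $P(u)=0$, it gives $P(uP(v))=0$. By induction it also gives $P(u)^n=nP(uP(u)^{n-1})$, and we may take $n=\chr\bfk$.
\end{proof}

In~\cite{ZGR}, the inverse of an injective operator is treated as a derivation. We use the same idea in general, with a derivation that takes values in $R/\ker P$.

\begin{prop}\label{prop:lin}
Let $\chr\bfk=0$. Let $R$ be an integral domain of transcendence degree one over $\bfk$ in which $\bfk$ is algebraically closed. Let $P\ne0$ be a Rota-Baxter operator of weight zero on $R$, and let $K$ be the fraction field of $S=\bfk+P(R)$. Then the map
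\[
R\to\Omega_K,\qquad u\mapsto \dd P(u),
\]
is linear over $R\cap K$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:basic}, $M=R/\ker P$ is an $S$-module and $S=\bfk\oplus P(R)$. Define $D\colon S\to M$ by $D(c+P(u))=\bar u$. Its kernel is $\bfk$, and Eq.~\eqref{eq:RB} says that it is a derivation.

Take $b\in S\setminus\bfk$, so that $b$ is transcendental over $\bfk$. We claim that $D(b)$ is not a torsion element. Suppose that $sD(b)=0$ with $0\ne s\in S$. As $s$ is algebraic over $\bfk(b)$, the ideal $sS$ contains $g(b)$ for some nonzero polynomial $g$. Choose a polynomial $G$ with $G'=g$. Then $D(G(b))=g(b)D(b)=0$, so $G(b)\in\bfk$. This is absurd.

Thus the $K$-linear map $\iota\colon\Omega_K=\Omega_S\otimes_SK\to M\otimes_SK$ induced by $D$ is nonzero. It is injective because $\dim_K\Omega_K=1$. Now $\iota(\dd P(u))=\bar u\otimes1$ is $S$-linear in $u$, and hence so is $\dd P(u)$. Finally, if $c=s_1/s_2\in R\cap K$ with $s_i\in S$, then $s_2\,\dd P(cu)=\dd P(s_1u)=s_1\,\dd P(u)$.
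\end{proof}

For $\lambda\ne0$, an operator $P$ has weight $\lambda$ if and only if $-\lambda^{-1}P$ has weight $-1$. The following description of weight $-1$ is a form of Atkinson's additive decomposition~\cite{At}.

\begin{lemma}\label{lem:graph}
For an algebra $R$, let $\delta\colon R\times R\to R$ be the map $(f,g)\mapsto f-g$. The Rota-Baxter operators of weight $-1$ on $R$ correspond bijectively to the pairs $(A,\chi)$ in which $A$ is a subalgebra of $R\times R$ with
\[
\delta(A)=R,\qquad A\cap\ker\delta=\bfk\,(1,1),
\]
and $\chi$ is a character of $A$. The operator is given by $P(f-g)=f-\chi(f,g)$ for $(f,g)\in A$.
\end{lemma}

\begin{proof}
Linear operators $P$ correspond to the subspaces of $R\times R$ that $\delta$ maps bijectively to $R$, through $G_P=\{(P(u),P(u)-u)\mid u\in R\}$. The product of the elements of $G_P$ belonging to $u$ and $v$ is
\[
\big(P(u)P(v),\,P(u)P(v)-w\big),\qquad w=uP(v)+P(u)v-uv.
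\]
So $P$ has weight $-1$ if and only if $G_P$ is closed under multiplication. In that case we take $A=G_P\oplus\bfk\,(1,1)$ and let $\chi$ be the character with kernel $G_P$. Conversely, a pair $(A,\chi)$ defines $P$ by $G_P=\ker\chi$.
\end{proof}

\section{Rota-Baxter operators of weight zero}\label{sec:zero}

In this section we assume that $\chr\bfk=0$, which by Lemma~\ref{lem:basic} loses nothing. We first give a general construction and then apply it to $\bfk[x]$ and to affine curves.

\subsection{General properties}
For a nonzero $\rho\in\bfk[t]$, consider the subalgebra
\[
S_\rho=\{g\in\bfk[t]\mid \rho\text{ divides }g'\}.
\]
It contains $\rho^2\bfk[t]$, so its fraction field is $\bfk(t)$ and its integral closure is $\bfk[t]$. The following lemma supplies the lower limit of integration. Its existence statement is equivalent to the main step of~\cite{GP}; our proof is different.

\begin{lemma}\label{lem:point}
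Every character of $S_\rho$ is the restriction of $\ev_a$ for a unique $a\in\bfk$.
\end{lemma}

\begin{proof}
Let $\bar\bfk$ be an algebraic closure of $\bfk$, and let $a\ne b$ be in $\bar\bfk$. By the Chinese remainder theorem there is $g\in\bar\bfk[t]$ such that $g-1$ vanishes to order greater than $\deg\rho$ at $a$, while $g$ vanishes to order greater than $\deg\rho$ at $b$ and at all roots of $\rho$ other than $a$. Then $\rho$ divides $g'$, so $g\in\bar\bfk\otimes S_\rho$. Hence $S_\rho$ separates the points of $\bar\bfk$.

Since $\bfk[t]$ is integral over $S_\rho$, a character of $S_\rho$ is the restriction of $\ev_a$ for some $a\in\bar\bfk$. This $a$ is unique by the previous paragraph. Its Galois conjugates give the same character, so $a\in\bfk$.
\end{proof}

Let $R$ be as in Proposition~\ref{prop:lin} and let $h\in R\setminus\bfk$. We call a linear map $\phi\colon R\to\bfk[t]$ {\bf $h$-linear} if $\phi(hf)=t\phi(f)$ for all $f\in R$. For such a map we put
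\[
Q_{h,\phi}(f)=\int_0^h\phi(f)(t)\,\dd t\ \in\bfk[h].
\]

\begin{prop}\label{prop:Q}
Let $R$ be as in Proposition~\ref{prop:lin}.
\begin{enumerate}
\item If $\phi\neq0$ is $h$-linear, then $Q_{h,\phi}$ is a nonzero Rota-Baxter operator of weight zero. It determines $h$ up to a nonzero constant factor.
\item Let $P$ and $K$ be as in Proposition~\ref{prop:lin}, and suppose that $R\cap K=\bfk[h_0]$. Then $P=Q_{h,\phi}$, where $h=h_0-a$ for some $a\in\bfk$ and $\phi\ne0$ is $h$-linear.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Put $Q=Q_{h,\phi}$ and write $Q(u)=U(h)$, $Q(v)=V(h)$. Then
\[
\phi\big(uQ(v)+Q(u)v\big)=U'V+UV'=(UV)',
\]
and $(UV)(0)=0$. This proves Eq.~\eqref{eq:RB}. The image of $\phi$ is a nonzero ideal $(\rho)$, so
\[
Q(R)=\{g(h)\mid g\in S_\rho,\ g(0)=0\}.
\]
Thus $Q$ determines $\bfk[h]$, which is the integral closure of $\bfk+Q(R)$ in its fraction field. If $\alpha h+\beta$ is another choice for $h$, then $\ev_0$ and $\ev_{-\beta/\alpha}$ have the same kernel on $S_\rho$. So $\beta=0$ by Lemma~\ref{lem:point}.

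(b) Write $P(f)=g_f(h_0)$ with $g_f\in\bfk[t]$. By Proposition~\ref{prop:lin}, the map $f\mapsto g_f'$ is $h_0$-linear. Its image is therefore a nonzero ideal $(\rho)$, and so $\bfk+P(R)=\{g(h_0)\mid g\in S_\rho\}$. In this algebra $P(R)$ is an ideal of codimension one. By Lemma~\ref{lem:point} there is $a\in\bfk$ with $g_f(a)=0$ for all $f$. Take $h=h_0-a$ and $\phi(f)=g_f'(t+a)$.
\end{proof}

\subsection{The polynomial algebra}
Let $h\in\bfk[x]$ be monic of degree $d\ge1$. Every $g\in\bfk[x]$ has a unique expansion $g=\sum_{j=0}^{d-1}g_j(h)x^j$ with $g_j\in\bfk[t]$. We put $\pi_h(g)=g_{d-1}$, and for $r\in\bfk[x]$ we define
\begin{equation}\label{eq:Phr}
P_{h,r}(f)=\int_0^{h}\pi_h(rf)(t)\,\dd t .
\end{equation}

\begin{lemma}\label{lem:pi}
\leavevmode
\begin{enumerate}
\item Every $h$-linear map $\bfk[x]\to\bfk[t]$ has the form $f\mapsto\pi_h(rf)$ for a unique $r\in\bfk[x]$.
\item The operator~\eqref{eq:Phr} is given by the Abelian sum~\eqref{eq:abel}, with roots counted according to multiplicity.
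\end{enumerate}
\end{lemma}

\begin{proof}
(a) The matrix $(\pi_h(x^{i+j}))_{0\le i,j<d}$ has entries $0$ for $i+j<d-1$ and $1$ for $i+j=d-1$. So it is invertible over $\bfk[t]$.

(b) Let $z_1,\dots,z_d$ be the roots of $h(z)=t$ in an algebraic closure of $\bfk(t)$. Lagrange interpolation gives $\pi_h(g)=\sum_ig(z_i)/h'(z_i)$. Choose a polynomial $G$ with $G'=rf$. By symmetry, $\tau=\sum_iG(z_i)$ is a polynomial in $t$. Since $\dd z_i/\dd t=1/h'(z_i)$, we have $\tau'=\pi_h(rf)$. Therefore
\[
P_{h,r}(f)=\tau(h)-\tau(0)=\sum_i\big(G(x_i)-G(a_i)\big).\qedhere
\]
\end{proof}

We can now classify the operators of weight zero.

\begin{theorem}\label{thm:zero}
Let $\chr\bfk=0$. The map $(h,r)\mapsto P_{h,r}$ is a bijection from the pairs consisting of a monic nonconstant $h\in\bfk[x]$ and a nonzero $r\in\bfk[x]$ to the nonzero Rota-Baxter operators of weight zero on $\bfk[x]$.
\end{theorem}

\begin{proof}
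By Proposition~\ref{prop:Q}(a) and Lemma~\ref{lem:pi}(a), each $P_{h,r}$ is a nonzero Rota-Baxter operator. It determines the monic polynomial $h$, hence the map $f\mapsto\pi_h(rf)$, and hence $r$.

Conversely, let $P\ne0$ be given. By Lemmas~\ref{lem:basic} and~\ref{lem:sub}, the hypothesis of Proposition~\ref{prop:Q}(b) holds with a monic $h_0$. So $P=Q_{h,\phi}$ with $h$ monic, and Lemma~\ref{lem:pi}(a) provides $r$.
\end{proof}

The theorem of~\cite{GP}, and with it the main theorem and the conjecture of~\cite{ZGR}, is contained in the following special case.

\begin{coro}
The kernel of $P_{h,r}$ is a free $\bfk[h]$-module of rank $\deg h-1$. In particular, an operator of weight zero on $\bfk[x]$ with finite-dimensional kernel equals $J_ar$ for some $a\in\bfk$ and $r\ne0$.
\end{coro}

\begin{proof}
The kernel is that of $f\mapsto\pi_h(rf)$, a nonzero map from a free $\bfk[h]$-module of rank $\deg h$ to one of rank one. For $h=x-a$ we have $P_{h,r}=J_ar$.
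\end{proof}

\begin{exam}
Take $h=x^d$, and let $\phi(x^j)=c_jt^{\sigma_j-1}$ for $0\le j<d$, with $c_j\in\bfk$ and $\sigma_j\geq1$. Then
\[
Q_{h,\phi}(x^{\ell d+j})=\frac{c_j}{\ell+\sigma_j}\,x^{(\ell+\sigma_j)d},
\]
and these are the monomial operators found in~\cite{Yu}. For $h=x^2+1$ and $r=1$ we get the operator
\[
f\mapsto\int_i^xf+\int_{-i}^{-x}f
\]
on $\RR[x]$. It sends $x$ to $x^2+1$. So, unlike the injective and the monomial operators, it has no real point at which all its values vanish.
\end{exam}

\subsection{Affine curves}
Let $R$ be the coordinate ring of a smooth, geometrically connected affine curve $C$ over $\bfk$. For $h\in R\setminus\bfk$, the trace of a differential is $\Tr_h(g\,\dd h)=\Tr(g)\,\dd h$, where $\Tr$ is the field trace from $\bfk(C)$ to $\bfk(h)$. We use two classical facts.

First, suppose that $R$ is a finite $\bfk[h]$-module. Then $\Omega_R$ is the inverse different times $\dd h$; see~\cite[Ch.~III]{Se}. That is, the $\bfk[h]$-linear maps $R\to\bfk[h]\,\dd h$ are exactly the maps $f\mapsto\Tr_h(f\omega)$ with $\omega\in\Omega_R$, and $\omega$ is unique. Second, if the completion of $C$ has genus $g$ and $n$ geometric points at infinity, then the de Rham cohomology $\Omega_R/\dd R$ has dimension $2g+n-1$.

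\begin{theorem}\label{thm:curve}
The nonzero Rota-Baxter operators of weight zero on $R$ are exactly the operators
\[
f\mapsto\int_0^h\Tr_h(f\omega),
\]
where $h\in R$ is such that $R$ is a finite $\bfk[h]$-module, and $0\neq\omega\in\Omega_R$. The operator determines $\omega$, and it determines $h$ up to a nonzero constant factor.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:Q}(a) and the first fact, these are nonzero Rota-Baxter operators and the uniqueness statement holds.

Conversely, let $P$, $S$ and $K$ be as in Proposition~\ref{prop:lin}. The ring $R_0=R\cap K$ is the intersection of the valuation rings of $K$ that lie under points of $C$. These comprise all but finitely many places of $K$, and not all places, since $R_0\ne\bfk$. So $R_0$ is the coordinate ring of a smooth, geometrically connected affine curve $C_0$ with function field $K$.

By Proposition~\ref{prop:lin}, $\dd S$ is a nonzero $R_0$-submodule of $\Omega_{R_0}$. So $\dd S=I\Omega_{R_0}$ for a nonzero ideal $I$. The map $\dd\colon R_0\to\Omega_{R_0}/I\Omega_{R_0}$ is surjective: over $\bar\bfk$, we can integrate a differential formally at each zero of $I$ and interpolate the results by the Chinese remainder theorem. Hence $\Omega_{R_0}=\dd R_0+\dd S=\dd R_0$. By the second fact, $C_0$ has genus zero and one geometric point at infinity, which is then rational. Thus $R_0=\bfk[h_0]$ for some $h_0$, and Proposition~\ref{prop:Q}(b) gives $P=Q_{h,\phi}$.

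Choose $e_1,\dots,e_d\in R$ forming a basis of $\bfk(C)$ over $\bfk(h)$. The map $\phi$ extends to a nonzero $\bfk(h)$-linear form on the field $\bfk(C)$. Therefore $f\mapsto(\phi(fe_1),\dots,\phi(fe_d))$ embeds $R$ in a free $\bfk[h]$-module of rank $d$. So $R$ is finite over $\bfk[h]$, and the first fact provides $\omega$.
\end{proof}

\begin{exam}
The algebra $\bfk[x,x^{-1}]$ has no nonzero monomial operator of weight zero~\cite{Kh}. By Theorem~\ref{thm:curve} it has many others, since $h$ may be any Laurent polynomial involving both positive and negative powers. For $h=x+x^{-1}$ and $\omega=\dd x/x$ we get $P(1)=0$ and
\[
P(x^n)=\frac{x^n+x^{-n}-i^n-(-i)^n}{n}\quad(n\ne0),\qquad\text{where } i^2=-1.
\]
\end{exam}

\section{Sums of two polynomial subalgebras}\label{sec:sum}

Now $\bfk$ is again an arbitrary field. Until Theorem~\ref{thm:sum}, we assume that $h_1,h_2$ are monic polynomials of degrees $d_1,d_2\ge2$ with
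\begin{equation}\label{eq:sum}
\bfk[h_1]+\bfk[h_2]=\bfk[x].
\end{equation}
We put $\kappa=1-1/d_1-1/d_2$. Our aim is to rule out $\kappa>0$, which leaves only $d_1=d_2=2$.

\subsection{General properties}
The degree function extends to the field $L=\bfk((1/x))$ of Laurent series. This field is a finite extension of each of its complete subfields $L_i=\bfk((1/h_i))$.

Let $\eta=1$ if $\chr\bfk=0$, and $\eta=1-1/p$ if $\chr\bfk=p>0$. The derivatives of polynomials in $t$ are spanned by the $t^{j-1}$ with $j\ne0$ in $\bfk$. So for a polynomial $h$ of degree $d$ with $h'\ne0$, the chain rule gives
\begin{equation}\label{eq:count}
\dim\{F'\mid F\in\bfk[h],\ \deg F'<n\}=\eta n/d+O(1)\qquad(n\to\infty).
\end{equation}

\begin{lemma}\label{lem:first}
\leavevmode
\begin{enumerate}
\item We have $\bfk[h_1]\cap\bfk[h_2]=\bfk$.
\item Both $h_1'$ and $h_2'$ are nonzero.
\item If $u_1\in L_1$, $u_2\in L_2$ and $\deg u_1>0$, then $\deg(u_1-u_2)>0$.
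\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that the intersection contains a polynomial $H$ of degree $e>0$. Comparing ranks over $\bfk[H]$ in Eq.~\eqref{eq:sum} gives $e\le e/d_1+e/d_2-1$, which is false.

(b) If $h_1'=0$, then every derivative is the derivative of an element of $\bfk[h_2]$. So $h_2'\neq0$, and Eq.~\eqref{eq:count} for $h=x$ and $h=h_2$ gives a contradiction. The case $h_2'=0$ is symmetric.

(c) Write $u_i=f_i+\varepsilon_i$ with $f_i\in\bfk[h_i]$ and $\deg\varepsilon_i<0$. If $\deg(u_1-u_2)\le0$, then $f_1-f_2$ is constant. Since $f_1$ is not constant, this contradicts (a).
\end{proof}

If $\kappa>0$, then Eq.~\eqref{eq:sum} can hold only through massive cancellation.

\begin{lemma}\label{lem:cancel}
Let $\kappa>0$. For every sufficiently large $n$ there are $F\in\bfk[h_1]$ and $G\in\bfk[h_2]$ with
\[
\deg(F-G)\le n,\qquad\deg F'\ge n^2.
\]
\end{lemma}

\begin{proof}
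Let $W$ be the space of pairs $(F',G')$ with $F\in\bfk[h_1]$, $G\in\bfk[h_2]$ and $\deg(F-G)\le n$. By Eq.~\eqref{eq:sum}, the derivative of any polynomial of degree at most $n$ occurs as $F'-G'$. So $\dim W\ge\eta n-O(1)$. The pairs with $\deg F'<n$ also have $\deg G'<n$. By Eq.~\eqref{eq:count}, they form a subspace of dimension at most $\eta(1-\kappa)n+O(1)$. Hence $\deg F'$ takes at least $\eta\kappa n-O(1)$ different values $\ge n$ on $W$.

Let $e<\tilde e$ be two of these values, attained by $(F',G')$ and $(\tilde F',\tilde G')$. Put $q=F-G$ and $\tilde q=\tilde F-\tilde G$. By the chain rule, $u_1=\tilde F'/F'$ lies in $\bfk(h_1)$ and $u_2=\tilde G'/G'$ lies in $\bfk(h_2)$. We have $\deg u_1=\tilde e-e>0$ and
\[
u_1-u_2=\frac{F'\tilde q'-\tilde F'q'}{F'G'},\qquad\text{so}\qquad \deg(u_1-u_2)\le\tilde e+n-1-2e.
\]
Lemma~\ref{lem:first}(c) now gives $\tilde e-n>2(e-n)+1$. Thus the largest value is at least $2^{\eta\kappa n-O(1)}$, which exceeds $n^2$ for large $n$.
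\end{proof}

\subsection{Characteristic zero}
Here we can extract roots of Laurent series, as is done in the classical theory of common composites (see the account in~\cite{BWZ}).

\begin{prop}\label{prop:char0}
If $\chr\bfk=0$, then $\kappa=0$.
\end{prop}

\begin{proof}
Suppose that $\kappa>0$, and take $F,G$ from Lemma~\ref{lem:cancel}. They have the same degree $N>n^2$ and the same leading coefficient, which we may take to be $1$. So $N=jm$, where $m$ is the least common multiple of $d_1$ and $d_2$. The binomial series gives $u_i\in L_i$ with leading term $x^m$ such that $u_1^j=F$ and $u_2^j=G$. The quotient $(F-G)/(u_1-u_2)$ has leading term $jx^{N-m}$. Hence $\deg(u_1-u_2)\le n-N+m$. This is negative for large $n$, contrary to Lemma~\ref{lem:first}(c).
\end{proof}

\subsection{Positive characteristic}
In this subsection we suppose that $\chr\bfk>0$ and $\kappa>0$, and we derive a contradiction. We attach to $h_1,h_2$ a tree, which is a version of the generic graph of a correspondence~\cite{Kr}, and a tower of finite quotients of it. Lemma~\ref{lem:cancel} will force a uniform spectral gap on these quotients, while Eq.~\eqref{eq:sum} will produce almost invariant functions on them.

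Let $\KK$ be an algebraic closure of $L$. The valuation $-\deg$ extends uniquely from $L$ to $\KK$. As $L_i$ is complete, every element of $\Aut(\KK/L_i)$ preserves $\deg$. Let $\Gamma$ be the group generated by $\Aut(\KK/L_1)$ and $\Aut(\KK/L_2)$, and let $E=\Gamma x$ be the orbit of $x$. Note that $\deg g(y)=\deg g$ for all $g\in\bfk[x]$ and $y\in E$. The {\bf $i$-fibre} of $y\in E$ is
\[
\Phi_i(y)=\{z\in\KK\mid h_i(z)=h_i(y)\}.
\]
The degrees of nonzero elements of $L_i$ are multiples of $d_i$, whereas $\deg x=1$. So $h_i(Z)-h_i(x)$ is irreducible in $L_i[Z]$. It is separable by Lemma~\ref{lem:first}(b). Thus $\Phi_i(x)$ is the orbit of $x$ under $\Aut(\KK/L_i)$. Since $\Phi_i(\gamma x)=\gamma\Phi_i(x)$ for $\gamma\in\Gamma$, every $i$-fibre consists of $d_i$ elements of $E$.

Let $\calt$ be the bipartite graph whose vertices are the $1$-fibres and the $2$-fibres, and in which each $y\in E$ is an edge joining $\Phi_1(y)$ to $\Phi_2(y)$. A {\bf step} is the passage from an element of $E$ to another element of its $1$-fibre or its $2$-fibre.

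For $s\in\RR$, write $y\sim_sz$ if $\deg(y-z)\le s$. This is a $\Gamma$-invariant equivalence relation on $E$. Let $X_s$ be the set of its classes, and put $\mu(s)=|X_s|$. The group $\Gamma$ acts transitively on $X_s$. In particular, for $s'\le s$ all fibres of the map $X_{s'}\to X_s$ have the same size.

In the next lemma, part~(a) is the closed path obstruction known from approximation by sums of two algebras~\cite{MO}. Part~(c) uses the Herbrand function of ramification theory~\cite[Ch.~IV]{Se}.

\begin{lemma}\label{lem:tree}
\leavevmode
\begin{enumerate}
\item The graph $\calt$ is a tree.
\item Every $X_s$ is finite, and there are arbitrarily large integers $N$ with
\begin{equation}\label{eq:cap}
\int_{1-N}^1\frac{\dd s}{\mu(s)}\ge1-N^{-1/2}.
\end{equation}
\item If $y\sim_s\tilde y$, then each element of $\Phi_i(\tilde y)$ is $\sim_s$-equivalent to an element of $\Phi_i(y)$.
\end{enumerate}
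\end{lemma}

\begin{proof}
(a) We have $\gamma\sigma x\in\Phi_i(\gamma x)$ for $\gamma\in\Gamma$ and $\sigma\in\Aut(\KK/L_i)$, so $\calt$ is connected. Suppose that distinct edges $y_1,\dots,y_{2l}$ form a cycle. Then $\sum_j(-1)^jg(y_j)=0$ for all $g$ in $\bfk[h_1]$ and in $\bfk[h_2]$, hence for all $g\in\bfk[x]$. This contradicts the nonvanishing of the Vandermonde determinant.

(b) Take $n,F,G$ as in Lemma~\ref{lem:cancel} and put $N=\deg F>n^2$. A step within a $1$-fibre does not change the value of $F$. A step within a $2$-fibre does not change the value of $G$, so it changes that of $F$ by an element of degree at most $n$. Hence
\begin{equation}\label{eq:var}
\deg(F(y)-F(x))\le n\qquad\text{for all }y\in E.
\end{equation}
Let $w_1,\dots,w_N\in\KK$ be the roots of $F(Z)-F(x)$, with multiplicity. They all have degree $1$. If $y\in E$ is not one of them, then
\[
\sum_j\frac1{y-w_j}=\frac{F'(y)}{F(y)-F(x)}
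\]
has degree at least $n^2-n$. So for every $y\in E$ there is $j$ with $\deg(y-w_j)\le n-n^2$. Thus $\mu(n-n^2)\le N$. As $n$ is arbitrarily large, every $X_s$ is finite.

Let $\nu_y(s)$ be the number of $j$ with $\deg(y-w_j)\le s$. We claim that
\[
\int_{1-N}^1\nu_y(s)\,\dd s\ge N-n\qquad\text{for all } y\in E.
\]
If $\nu_y(1-N)\ge1$, the integral is at least $N$. Otherwise it equals $\sum_j(1-\deg(y-w_j))$, which is at least $N-n$ by Eq.~\eqref{eq:var}. This proves the claim.

Now $\nu_y(s)$ depends only on the class of $y$ in $X_s$, and its sum over $X_s$ is at most $N$. So for $s\geq1-N$ its average over $X_{1-N}$ is at most $N/\mu(s)$. Averaging the claim over $X_{1-N}$ gives Eq.~\eqref{eq:cap}, since $n/N\le N^{-1/2}$.

(c) For $w\in\KK$, let $\varrho(w)$ be the minimum of $\deg(w-z)$ over $z\in\Phi_i(y)$. If it is attained at $z_0$, then $\deg(w-z)=\max(\varrho(w),\deg(z_0-z))$ for all $z\in\Phi_i(y)$. Summing over $z$ and using $z_0\in\Gamma x$, we obtain
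\[
\deg(h_i(w)-h_i(y))=\sum_{z\in\Phi_i(x)}\max\big(\varrho(w),\deg(x-z)\big).
\]
The right side is strictly increasing in $\varrho(w)$, because of the term $z=x$. So $\varrho(w)$ depends only on $h_i(w)$. For $w\in\Phi_i(\tilde y)$ we get $\varrho(w)=\varrho(\tilde y)\le s$.
\end{proof}

On real-valued functions on $E$ we define
\[
(M_iu)(y)=\frac1{d_i}\sum_{z\in\Phi_i(y)}u(z),\qquad T=M_1M_2M_1 .
\]
These operators commute with $\Gamma$, and $M_1,M_2$ are orthogonal projections on $\ell^2(E)$.

By Lemma~\ref{lem:tree}(c), the images of the $i$-fibres partition $X_s$ into blocks. By transitivity of $\Gamma$, a class that meets an $i$-fibre always meets it in the same number of elements. So $M_i$ also acts on functions on $X_s$, by averaging over blocks. It is therefore an orthogonal projection on $\ell^2(X_s)$, and $T$ is self-adjoint and positive semidefinite there. Put
\[
\alpha_i=\sqrt{d_i-1},\qquad\theta=\frac{(\alpha_1+\alpha_2)^2}{d_1d_2}=1-\frac{(\alpha_1\alpha_2-1)^2}{d_1d_2}.
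\]
Since $\kappa>0$, we have $0<\theta<1$.

The proof of the next lemma combines the familiar norm estimate on a tree, due to Kesten~\cite{Ke} in the regular case, with Fekete's integrality argument~\cite{Fe}. The latter is used as in quantitative equidistribution~\cite{FR}.

\begin{lemma}\label{lem:gap}
For every $s$, the eigenvalues of $T$ on the functions on $X_s$ with sum zero are at most $\theta^{1/3}$.
\end{lemma}

\begin{proof}
We first show that $\|T\|\le\theta$ on $\ell^2(E)$. Direct the edges of $\calt$ away from a fixed end, so that every vertex has exactly one incoming edge. Let $u_i\in\ell^2(E)$ be constant on $i$-fibres. For an edge $y$ directed from an $i$-fibre to a $j$-fibre we use
\[
2|u_1(y)u_2(y)|\le\alpha_i^{-1}u_i(y)^2+\alpha_iu_j(y)^2.
\]
An $i$-fibre has $\alpha_i^2$ outgoing edges, so each vertex receives total weight $\alpha_1+\alpha_2$. Summing over $E$ gives
\[
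2|\langle u_1,u_2\rangle|\le(\alpha_1+\alpha_2)\big(\|u_1\|^2/d_1+\|u_2\|^2/d_2\big).
\]
Normalizing $\|u_i\|^2=d_i$, we find $\|T\|=\|M_2M_1\|^2\le\theta$.

For $m\geq1$, define $\xi_m$ by $(T^mu)(x)=\sum_y\xi_m(y)u(y)$. It is a finitely supported probability distribution on $E$ with rational values, and $\xi_m(x)\le\theta^m$. The elements of $E$ arise from $x$ by repeatedly solving monic separable equations $h_i(Z)=h_i(y)$. So they are integral over $\bfk[x]$ and separable over $\bfk(x)$. The absolute Galois group of $\bfk(x)$ fixes $x$ and maps $i$-fibres to $i$-fibres, so it preserves $E$ and $\xi_m$. If $c$ is a common denominator of the values of $\xi_m$, it follows that $\prod_{y\ne x}(y-x)^{c\,\xi_m(y)}$ is a nonzero element of $\bfk[x]$. Hence
\[
\sum_{y\ne x}\xi_m(y)\deg(y-x)\ge0 .
\]
For $y\neq x$, the set of $s\in[1-N,1]$ with $y\sim_sx$ has length at most $1-\deg(y-x)$. So the function $p_m(s)=\sum_{y\sim_sx}\xi_m(y)$ satisfies
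\begin{equation}\label{eq:fekete}
\int_{1-N}^1p_m(s)\,\dd s\le N\xi_m(x)+\sum_{y\ne x}\xi_m(y)\big(1-\deg(y-x)\big)\le N\theta^m+1 .
\end{equation}

The number $p_m(s)$ is a diagonal entry of the matrix of $T^m$ on $\ell^2(X_s)$. All diagonal entries are equal by transitivity, so $\mu(s)p_m(s)$ is the trace of this matrix. The constant functions have eigenvalue $1$, and all eigenvalues are nonnegative. Hence $p_m(s)\ge1/\mu(s)$.

Now let $\beta$ be an eigenvalue on the functions with sum zero on $X_{s_1}$. Then $s_1<1$, since otherwise $X_{s_1}$ is a point. The eigenfunction lifts to $X_s$ for all $s\le s_1$, so $p_m(s)\ge(1+\beta^m)/\mu(s)$ for these $s$. Take $N\ge2-s_1$ satisfying Eq.~\eqref{eq:cap}. Using the stronger bound on $[s_1-1,s_1]$, we obtain from Eq.~\eqref{eq:fekete} that
\[
\frac{\beta^m}{\mu(s_1-1)}\le N^{-1/2}+N\theta^m .
\]
Choose the least $m$ with $\theta^m\le N^{-3/2}$. Then the right side is at most $2N^{-1/2}\le2\theta^{(m-1)/3}$. Letting $N$, and with it $m$, tend to infinity gives $\beta\le\theta^{1/3}$.
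\end{proof}

\begin{prop}\label{prop:charp}
If $\chr\bfk>0$, then $\kappa=0$.
\end{prop}

\begin{proof}
Suppose that $\kappa>0$, and fix an integer $l>2/(1-\theta^{1/3})$. Only finitely many elements of $E$ lie within $2l$ steps of $x$. So we can choose $s$ such that none of them, other than $x$, is $\sim_s$-equivalent to $x$. By transitivity of $\Gamma$,
\begin{equation}\label{eq:far}
\text{distinct $\sim_s$-equivalent elements are more than $2l$ steps apart.}
\end{equation}
Let $U\subseteq E$ be the $\sim_s$-class of $x$.

\smallskip\noindent\emph{Step 1: decomposing the indicator function of $U$.}
Let $z_1=x,z_2,\dots,z_{\mu(s)}$ represent the classes in $X_s$, and put
\[
\Lambda(Z)=\prod_{j\ne1}\frac{Z-z_j}{z_1-z_j}\in\KK[Z].
\]
For $y\in U$, each factor of $\Lambda(y)$ differs from $1$ by an element of negative degree, so $\deg(\Lambda(y)-1)<0$. By transitivity, the sum $\sum_{j\ne i}\deg(z_i-z_j)$ does not depend on $i$. For $y\sim_sz_i$ with $i\ne1$, this gives
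\[
\deg\Lambda(y)=\deg(y-z_i)-\deg(z_i-z_1)<0 .
\]
Eq.~\eqref{eq:sum} remains true over $\KK$, so we can write $\Lambda=F_1-F_2$ with $F_i\in\KK[h_i(Z)]$. Let $\psi_i(y)$ be the class of $F_i(y)$ in the additive group $\KK/\{w\mid\deg w<0\}$. Then $\psi_i$ is constant on $i$-fibres, and
\[
\psi_1(y)\ne\psi_2(y)\quad\text{if and only if}\quad y\in U.
\]
All elements of $E$ have degree $1$, so $\deg(F_i(y)-F_i(z))\le\deg(y-z)+O(1)$ on $E$. Hence there is $s'\le s$ such that $\psi_1$ and $\psi_2$ are functions on $X=X_{s'}$. Let $b$ be the number of classes in $X$ that are contained in $U$.

\smallskip\noindent\emph{Step 2: for any value $c$, at least $lb$ points of $X$ have $\psi_1\ne c$.}
Choose one representative $y$ from each of these $b$ classes. For each $y$ there is $i$ with $\psi_i(y)\ne c$. Choose a sequence of steps $y=y_0,y_1,\dots,y_l$ that uses $i$-fibres and $(3-i)$-fibres alternately, starting with an $i$-fibre. Its terms are distinct because $\calt$ is a tree. By~\eqref{eq:far}, none of $y_1,\dots,y_l$ lies in $U$, so $\psi_1=\psi_2$ at these points. It follows by induction that $\psi_1(y_j)=\psi_i(y)\ne c$ for $1\le j\le l$.

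We check that these $lb$ elements are distinct in $X$. Suppose that $y_j\sim_{s'}\tilde y_k$, where $\tilde y_k$ is in the sequence starting at the representative $\tilde y$. Applying Lemma~\ref{lem:tree}(c) $k$ times, we find $z\sim_{s'}\tilde y$ within $k$ steps of $y_j$. Then $z$ lies in $U$ and within $2l$ steps of $y$, so $z=y$ by~\eqref{eq:far}. Thus $y$ and $\tilde y$ represent the same class, and $\tilde y=y$. Now~\eqref{eq:far} gives $j=k$.

\smallskip\noindent\emph{Step 3: the contradiction.}
Let $u_c$ and $v_c$ be the indicator functions of $\{\psi_1=c\}$ and $\{\psi_2=c\}$ on $X$. Let $u_c^0$ be $u_c$ minus its mean, and put $n_c=\|u_c\|^2$. Steps 1 and 2 give
\[
\sum_c\|u_c-v_c\|^2=2b,\qquad\sum_c\|u_c^0\|^2=\sum_c\frac{n_c(|X|-n_c)}{|X|}\ge lb .
\]
Since $M_1u_c^0=u_c^0$, Lemma~\ref{lem:gap} gives $\|M_2u_c^0\|^2=\langle Tu_c^0,u_c^0\rangle\le\theta^{1/3}\|u_c^0\|^2$. As $v_c$ lies in the image of the orthogonal projection $M_2$, we obtain
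\[
(1-\theta^{1/3})\|u_c^0\|^2\le\|u_c^0-M_2u_c^0\|^2=\|u_c-M_2u_c\|^2\le\|u_c-v_c\|^2 .
\]
Summing over $c$ gives $(1-\theta^{1/3})\,l\le2$, contrary to the choice of $l$.
\end{proof}

We now drop the standing assumptions and state the result of this section.

\begin{theorem}\label{thm:sum}
Let $\bfk$ be any field, and let $h_1,h_2\in\bfk[x]$ have degree at least two. Then $\bfk[h_1]+\bfk[h_2]=\bfk[x]$ if and only if $\chr\bfk=0$ and
\[
\bfk[h_1]=\bfk[(x-a)^2],\qquad\bfk[h_2]=\bfk[(x-b)^2]
\]
for some $a\ne b$ in $\bfk$. In this case $\bfk[h_1]\cap\bfk[h_2]=\bfk$.
\end{theorem}

\begin{proof}
The condition is sufficient, since $(x-a)^{2n}$ has degree $2n$ and $(x-a)^{2n}-(x-b)^{2n}$ has degree $2n-1$.

Conversely, assume Eq.~\eqref{eq:sum} with $h_1,h_2$ monic. By Lemma~\ref{lem:first}(a), the intersection is $\bfk$. By Propositions~\ref{prop:char0} and~\ref{prop:charp}, we have $h_i=x^2+b_ix+c_i$. Since $h_i'\ne0$, the substitution $x\mapsto-b_i-x$ has order two, and its ring of invariants is $\bfk[h_i]$. The product of the two substitutions is a translation. In positive characteristic they therefore generate a finite group, as observed in~\cite{BWZ}. The product of the images of $x$ under this group would be a nonconstant element of $\bfk[h_1]\cap\bfk[h_2]$. So $\chr\bfk=0$, and we complete the squares. Finally $a\ne b$, because the intersection is $\bfk$.
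\end{proof}

\section{Rota-Baxter operators of nonzero weight}\label{sec:nonzero}

As noted in Section~\ref{sec:gen}, it is enough to treat weight $-1$. We first name two families of operators in characteristic zero.

For $c\ne0$, the difference operator $g\mapsto g(x)-g(x-c)$ on $\bfk[x]$ is surjective with kernel $\bfk$. For $a\in\bfk$, the {\bf summation operator} $\Sigma_{a,c}$ sends $f$ to the unique polynomial $g$ with
\[
g(x)-g(x-c)=f(x),\qquad g(a)=0.
\]
For $a\ne b$ and any $c\in\bfk$, Theorem~\ref{thm:sum} gives a decomposition
\[
\bfk[x]=\bfk[(x-a)^2]\oplus\big((x-b)^2-c\big)\,\bfk[(x-b)^2].
\]
We write $\Pi_{a,b,c}$ for the projection onto the first summand along the second.

\begin{theorem}\label{thm:nonzero}
Let $\bfk$ be any field and let $\lambda\ne0$. The Rota-Baxter operators of weight $\lambda$ on $\bfk[x]$ are exactly the operators $-\lambda P$, where $P$ is one of the following.
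\begin{enumerate}
\item $0$, $\id$, $\ev_a$ or $\id-\ev_a$, with $a\in\bfk$.
\item If $\chr\bfk=0$: $\Sigma_{a,c}$, with $a,c\in\bfk$ and $c\ne0$.
\item If $\chr\bfk=0$: $\Pi_{a,b,c}$ or $\id-\Pi_{a,b,c}$, with $a,b,c\in\bfk$ and $a\ne b$.
\end{enumerate}
\end{theorem}

Case 2 of the proof, which yields the summation operators, gives another proof of the main step of~\cite{Gu}.

\begin{proof}
We determine the pairs $(A,\chi)$ of Lemma~\ref{lem:graph}. We shall use the following remark. If $A\subseteq A_1$ are subalgebras of $\bfk[x]\times\bfk[x]$ that both satisfy the two conditions of that lemma, then $A=A_1$.

Let $S_1$ and $S_2$ be the projections of $A$ to the two factors. The sets $I_1=\{f\mid(f,0)\in A\}$ and $I_2=\{g\mid(0,g)\in A\}$ are ideals of $S_1$ and $S_2$, and
\begin{equation}\label{eq:goursat}
S_1/I_1\cong A/(I_1\times I_2)\cong S_2/I_2 .
\end{equation}

\noindent\emph{Case 1: $S_1=\bfk$ or $S_2=\bfk$.}
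By the remark, $A$ is $\bfk\times\bfk[x]$ or $\bfk[x]\times\bfk$. The characters of the first algebra give $P=0$ and $P=\ev_a$. Those of the second give $P=\id$ and $P=\id-\ev_a$.

\smallskip
In the remaining cases, let $\bfk[h_i]$ be the integral closure of $S_i$ given by Lemma~\ref{lem:sub}. By that lemma, $S_i/I_i$ has finite dimension if and only if $I_i\ne0$. So by Eq.~\eqref{eq:goursat}, the ideals $I_1$ and $I_2$ are both zero or both nonzero.

\smallskip\noindent\emph{Case 2: $I_1=I_2=0$.}
Then $A$ is the graph of an isomorphism $S_1\to S_2$, which extends to an isomorphism $\sigma\colon\bfk[h_1]\to\bfk[h_2]$. Every polynomial thus has the form $g(h_1)-g(\sigma(h_1))$ with $g\in\bfk[t]$, and so is divisible by $h_1-\sigma(h_1)$. Hence $h_1-\sigma(h_1)$ is a nonzero constant, and every polynomial lies in $\bfk[h_1]$. We may therefore take $h_1=x$, and then $\sigma(x)=x-c$ with $c\ne0$.

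The operator $\id-\sigma$ must be surjective. This rules out $\chr\bfk=p>0$, since then $(\id-\sigma)^p=\id-\sigma^p=0$. In characteristic zero, the remark shows that $A$ is the whole graph of $\sigma$. Its characters are the maps $(g,\sigma(g))\mapsto g(a)$, and they give $P=\Sigma_{a,c}$.

\smallskip\noindent\emph{Case 3: $I_1\ne0$ and $I_2\ne0$.}
If $f\in I_1\cap I_2$, then $(f,f)\in A\cap\ker\delta$, so $f$ is constant. If $h_1$ had degree one, then $I_1$ would have finite codimension in $\bfk[x]$, and $I_1\cap I_2$ would have infinite dimension. So $\deg h_1\ge2$, and likewise $\deg h_2\ge2$.

Since $\delta(A)=\bfk[x]$, we have $\bfk[h_1]+\bfk[h_2]=\bfk[x]$. By Theorem~\ref{thm:sum}, $\chr\bfk=0$ and we may take $h_1=(x-a)^2$ and $h_2=(x-b)^2$ with $a\ne b$. The same theorem and the remark give $A=\bfk[h_1]\times\bfk[h_2]$. A character of $A$ evaluates either the second component at $h_2=c$ or the first component at $h_1=c$, for some $c\in\bfk$. This gives $P=\Pi_{a,b,c}$ or $P=\id-\Pi_{b,a,c}$.

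\smallskip
Conversely, each algebra $A$ found above satisfies the conditions of Lemma~\ref{lem:graph}. So all the listed operators occur.
\end{proof}

Together with Lemma~\ref{lem:basic} and Theorem~\ref{thm:zero}, this completes the classification for all weights and all fields. In positive characteristic it takes a particularly simple form.

\begin{coro}
If $\chr\bfk>0$, then the only Rota-Baxter operators of weight $\lambda\in\bfk$ on $\bfk[x]$ are $0$, $-\lambda\,\id$, $-\lambda\,\ev_a$ and $-\lambda(\id-\ev_a)$, with $a\in\bfk$.
\end{coro}

\end{document}
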